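\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\Skew}{\operatorname{Skew}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}

\begin{document}

\begin{center}
{\Large\bf A short proof of the integral formula\\[3pt]
for the $sl_N$ qKZ equation at level zero}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

{\narrower\noindent{\bf Abstract.}\enspace
We give a short proof of Takeyama's integral formula for singlet solutions of
the rational quantum Knizhnik-Zamolodchikov equation for $sl_N$ at level zero.
We show that the exterior product of the integrand with certain total
differences is $sl_N$ invariant. This gives the highest weight condition, which
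in turn reduces the qKZ equation to the functional equation of the gamma
function.\par}

\tableofcontents

\section{Introduction}

This paper is concerned with the rational quantum Knizhnik-Zamolodchikov (qKZ)
equation for $sl_N$ at level zero. We give a new proof of the main theorem of
Takeyama \cite[Theorem 5.2]{T}, for every $N\ge2$, every number of variables
$n=Nm$ and every deformed cycle.

The equation governs the form factors of the $SU(N)$ invariant Thirring model,
and its first solutions are due to Smirnov \cite{S}. For $N=2$, Nakayashiki,
Pakuliak and Tarasov \cite{NPT} attached a solution to each periodic function
$W$ of a certain type, called a deformed cycle. For larger $N$ the nested Bethe
ansatz leads to $N-1$ layers of sums or integrals \cite{BKZ,BFK}. Adapting an
idea of Nakayashiki, Takeyama replaced the inner layers by a single rational
function $H$ attached to $sl_{N-1}$. What remains is an integral
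$\psi_W=\int\phi\,w\,W$ of dimension $\ell=(N-1)m$, where $\phi$ is a product
of ratios of gamma functions and $w$ is a vector valued rational function
built from $H$. His theorem states that $\psi_W$ solves the qKZ equation and is
annihilated by the raising operators $E_1,\dots,E_{N-1}$.

Let us recall how this is proved in \cite{T}. The essential input is a cyclic
relation for $H$, which amounts to the $sl_{N-1}$ qKZ equation at level one. It
is derived there from intertwining operators of $U_q(\widehat{sl}_{N-1})$ by a
scaling limit; other treatments of the level one equation appeared later in
\cite{KNST,RTVZ}. The relation is used twice. Combined with a shift of an
integration variable, it gives the difference equation. Combined with a further
identity \cite[Lemma 5.3]{T}, it gives $E_1\psi_W=0$. The conditions for
$E_2,\dots,E_{N-1}$ are obtained separately.

We use neither the cyclic relation nor these two arguments. Instead we carry
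out the construction of $w$ with $sl_N$ in place of $sl_{N-1}$. This produces a
function $\Theta$ of $n$ rather than $\ell$ integration variables, which is
$sl_N$ invariant by a count of degrees. Our main observation is the
factorization
\begin{equation}\label{intro}
\hbar^{m}\,\Theta=D\alpha^{m-1}\wedge\dots\wedge D\alpha\wedge D1\wedge w,
\end{equation}
where the $D\alpha^d$ are total differences. It has to be checked on one
component only. There both sides are determinants, and they differ by a column
operation: $N$ differences of step $\hbar$ add up to one difference of step
$N\hbar$. By \eqref{intro}, all the $E_kw$ integrate to zero, so $\psi_W$ is a
singlet. For a singlet it is enough to check the qKZ equation on components for
which it holds already under the integral sign.

Several ingredients are known, and we reprove them for completeness. The
polynomials of Section 3 and the divisibility argument used there are found in
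Rim\'anyi, Tarasov, Varchenko and Zinn-Justin \cite{RTVZ}.
Lemma \ref{exch} is the usual exchange property of Bethe vectors
\cite{BKZ,T}. Lemma \ref{det} is Kostov's determinant for the domain wall
partition function \cite{K}, in the form given in \cite{MPT}, and we prove it
by a recursion of Korepin-Izergin type. Lemma \ref{int} is adapted from
\cite{NPT}. The closest precursor of \eqref{intro} known to us is a relation in
\cite{NPT} and \cite[Proposition 6.2]{T}, which expresses one total difference
through the columns of a determinant. It serves there to remove one integration
from $\psi_W$. That application, and the residue calculations of
\cite[Section 7]{T}, are not treated here.

The paper is arranged as follows. Section 2 reduces the qKZ equation for
singlets to two simpler conditions. Section 3 introduces the level one
polynomials. We prove \eqref{intro} in Section 4, and we state and prove the
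theorem in Section 5. Section 6 contains the proofs of two lemmas from
Section 4.

\section{The qKZ equation and the exchange relation}

Fix integers $N\ge2$, $m\ge1$ and a complex number $\hbar$ with
$\operatorname{Im}\hbar<0$. Set
\[
n:=Nm,\qquad \ell:=(N-1)m,\qquad p:=N\hbar .
\]
Let $V_r$ be the vector representation of $sl_r$, with basis
$v_0,\dots,v_{r-1}$. We write $E_k$ $(1\le k<r)$ for the action on a tensor
power of $V_r$ of the generator $v_j\mapsto\delta_{k,j}v_{j-1}$. Let $P$ be the
flip of two tensor factors and $R(x):=(x+\hbar P)/(x+\hbar)$. The qKZ equation
at level zero for a $V_N^{\otimes n}$-valued function $\psi$ is the system
\begin{equation}\label{qKZ}
\begin{split}
\psi(\dots,\beta_j+p,\dots)={}&
R_{j,j-1}(\beta_j-\beta_{j-1}+p)\cdots R_{j,1}(\beta_j-\beta_1+p)\\
&\times R_{j,n}(\beta_j-\beta_n)\cdots R_{j,j+1}(\beta_j-\beta_{j+1})\,
\psi(\beta_1,\dots,\beta_n)
\end{split}
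\end{equation}
for $j=1,\dots,n$.

For a word $J=(J_1,J_2,\dots)$ set $v_J:=v_{J_1}\otimes v_{J_2}\otimes\cdots$.
Let $\cZ_r$ be the set of words of length $rm$ containing each of the letters
$0,\dots,r-1$ exactly $m$ times. The nondecreasing word in $\cZ_r$ is denoted
by $\min$. The vectors $v_J$, $J\in\cZ_r$, span the weight zero subspace of
$V_r^{\otimes rm}$. A vector of weight zero killed by all $E_k$ is $sl_r$
invariant, and is called a singlet.

A function $f=\sum_Jf_Jv_J$ of $x_1,x_2,\dots$ satisfies the
\emph{exchange relation} if, for all $j$,
\begin{equation}\label{ex}
f(\dots,x_{j+1},x_j,\dots)
=P_{j,j+1}R_{j,j+1}(x_j-x_{j+1})\,f(\dots,x_j,x_{j+1},\dots).
\end{equation}
Let $s_j$ interchange $x_j$ and $x_{j+1}$ in a scalar function, and the $j$-th
and $(j+1)$-th letters in a word. In components, \eqref{ex} reads
\[
f_{s_jJ}=t_jf_J,\qquad\text{where}\quad
t_j:=s_j-\hbar\,\partial_j,\quad \partial_j:=\frac{1}{x_j-x_{j+1}}(1-s_j).
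\]
The operator $t_j$ commutes with multiplication by $s_j$-invariant functions,
and $t_jh=h$ if and only if $s_jh=h$. We use the standard fact that
$s_j\mapsto t_j$ defines an action $\sigma\mapsto t_\sigma$ of the symmetric
group on scalar functions (see e.g.\ \cite[Section 3]{RTVZ}).

\begin{lem}\label{one}
A solution of \eqref{ex} with values in one weight subspace is determined by
any one of its components in that subspace. A function of $x_1,\dots,x_{rm}$
which is symmetric in each block $x_{cm+1},\dots,x_{cm+m}$ $(0\le c<r)$ is the
component $f_{\min}$ of a solution of weight zero.
\end{lem}

\begin{proof}
Words of a given weight form one orbit, and $f_{\sigma J}=t_\sigma f_J$. For
the second claim take this formula, with $J=\min$, as the definition. It is
consistent because the stabilizer of $\min$ is generated by the $s_j$ acting
inside the blocks.
\end{proof}

\begin{lem}\label{red}
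Let $\psi$ take values in the singlets of $V_N^{\otimes n}$ and satisfy
\eqref{ex}. Suppose that
\begin{equation}\label{cyc}
\psi_{c,J'}(\beta_n+p,\beta_1,\dots,\beta_{n-1})
=\psi_{J',c}(\beta_1,\dots,\beta_n)
\end{equation}
for the letter $c=0$ and all words $J'$ of length $n-1$. Then $\psi$ solves
\eqref{qKZ}.
\end{lem}

\begin{proof}
The difference of the two sides of \eqref{cyc} is the $(J',c)$ component of a
singlet. Regard this singlet as an $sl_N$ homomorphism
$V_N^*\to V_N^{\otimes(n-1)}$. It kills $v_0^*$, so it is zero because $V_N^*$
is irreducible. Thus \eqref{cyc} holds for every $c$.

Now move $\beta_j$ to the last place by \eqref{ex}, turn it into $\beta_j+p$ in
the first place by \eqref{cyc}, and bring it back to the $j$-th place by
\eqref{ex}. The $R$-matrices collected on the way are those in \eqref{qKZ}.
\end{proof}

\section{Special polynomials at level one}

Set
$\Delta(\alpha_1,\dots,\alpha_k):=\prod_{a<b}(\alpha_a-\alpha_b-\hbar)$.
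For $r\ge1$, Lemma \ref{one} gives a unique solution
$H^{(r)}(\alpha_1,\dots,\alpha_{rm})\in V_r^{\otimes rm}$ of \eqref{ex}, of
weight zero, such that
\[
H^{(r)}_{\min}=\prod\frac1{\alpha_a-\alpha_b-\hbar},
\]
the product being over the pairs $a<b$ lying in different blocks. Set
$G^{(r)}:=\Delta(\alpha_1,\dots,\alpha_{rm})H^{(r)}$, so that
\begin{equation}\label{Gmin}
G^{(r)}_{\min}=\prod_{c=0}^{r-1}\Delta(\alpha_{cm+1},\dots,\alpha_{cm+m}).
\end{equation}

\begin{lem}\label{G}
The components of $G^{(r)}$ are polynomials of degree less than $m$ in each
variable, and $E_kG^{(r)}=0$ for $1\le k<r$.
\end{lem}

\begin{rem}
The function $H$ of \cite[Lemma 4.1]{T} satisfies \eqref{ex} and has the above
component at $\min$, so it equals $H^{(N-1)}$. The cyclic relation also listed
in that lemma plays no role below. In the notation of \cite{RTVZ}, $G^{(r)}$ is
$I_{(m,\dots,m)}$ with $h=-\hbar$.
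\end{rem}

\begin{proof}
With $x=\alpha_a-\alpha_{a+1}$ we have $\Delta/s_a\Delta=-(x-\hbar)/(x+\hbar)$,
whence $\Delta\,t_a\,\Delta^{-1}=-s_a-\hbar\,\partial_a$. This operator
preserves the space of polynomials of degree less than $m$ in each variable,
and \eqref{Gmin} lies in that space. The first claim follows.

The function $E_kH^{(r)}$ again satisfies \eqref{ex}, and its words contain the
letter $k-1$ exactly $m+1$ times. Let $h$ be its component at a word beginning
with these $m+1$ letters. Then $h$ is symmetric in
$\alpha_1,\dots,\alpha_{m+1}$. Let $2\le b\le m+1$. As $\Delta h$ is a
polynomial, $h$ has no pole along $\alpha_b-\alpha_1=\hbar$, and by symmetry it
has none along $\alpha_1-\alpha_b=\hbar$. So $\Delta h$ is divisible by
$\prod_{b=2}^{m+1}(\alpha_1-\alpha_b-\hbar)$. Its degree in $\alpha_1$ is less
than $m$, hence $h=0$. By Lemma \ref{one}, $E_kH^{(r)}=0$.
\end{proof}

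\section{Factorization of the integrand}

Set
\[
u_j(\alpha):=\prod_{k=1}^{j}\frac{\alpha-\beta_k-\hbar}{\alpha-\beta_k},\qquad
g_j(\alpha):=\frac{u_{j-1}(\alpha)}{\alpha-\beta_j},\qquad u_0:=1 .
\]
For $J\in\cZ_N$ let $j_1<\dots<j_\ell$ be the positions of the nonzero letters,
and put $\bar J:=(J_{j_1}-1,\dots,J_{j_\ell}-1)\in\cZ_{N-1}$. We define
$w=\sum_{J\in\cZ_N}w_Jv_J$ and $\Theta=\sum_{J\in\cZ_N}\Theta_Jv_J$ by
\begin{align}
w_J&:=\Skew\bigl(g_{j_1}(\alpha_1)\cdots g_{j_\ell}(\alpha_\ell)\,
G^{(N-1)}_{\bar J}(\alpha_1,\dots,\alpha_\ell)\bigr),\label{w}\\
\Theta_J&:=\Skew\bigl(g_1(\alpha_1)\cdots g_n(\alpha_n)\,
G^{(N)}_J(\alpha_1,\dots,\alpha_n)\bigr).\label{Theta}
\end{align}
Here $\Skew$ is the signed sum over all permutations of the $\alpha_a$. The
function $w$ is the integrand of \cite[Section 5]{T}. The function $\Theta$ is
auxiliary. Since the factor $g_1\cdots g_n$ does not depend on $J$,
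Lemma \ref{G} gives
\begin{equation}\label{ETheta}
E_k\Theta=0\qquad(1\le k<N).
\end{equation}

For fixed $\beta_1,\dots,\beta_n$, let $\cF$ be the space of functions
$Q(\alpha)/\prod_{j=1}^n(\alpha-\beta_j)$, where $Q$ is a polynomial of degree
at most $n+m-2$. We realize exterior products as functions,
\[
f_1\wedge\dots\wedge f_k=\Skew\bigl(f_1(\alpha_1)\cdots f_k(\alpha_k)\bigr)
=\det[f_b(\alpha_a)]_{a,b=1}^k .
\]
By Lemma \ref{G}, $w_J\in\bigwedge^\ell\cF$ and $\Theta_J\in\bigwedge^n\cF$.
For a polynomial $q$ we define its total difference by
\[
(Dq)(\alpha):=q(\alpha)-u_n(\alpha)\,q(\alpha+p).
\]
Since $n\hbar=mp$, we have
$D\alpha^d=(m-d)p\,\alpha^{d-1}+O(\alpha^{d-2})$ at infinity. Hence
$D1,D\alpha,\dots,D\alpha^{m-1}$ are linearly independent elements of $\cF$.

We need two lemmas, whose proofs are postponed to Section 6.

\begin{lem}\label{exch}
As functions of $\beta_1,\dots,\beta_n$, both $w$ and $\Theta$ satisfy
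\eqref{ex}.
\end{lem}

\begin{lem}\label{det}
Set $(\delta_kq)(\alpha):=q(\alpha-\hbar)-u_k(\alpha)q(\alpha)$. If $q_d$ is a
monic polynomial of degree $d$ for $d=0,\dots,k-1$, then
\begin{equation}\label{Kostov}
\hbar^k\Skew\bigl(g_1(\alpha_1)\cdots g_k(\alpha_k)\,
\Delta(\alpha_1,\dots,\alpha_k)\bigr)
=\delta_kq_{k-1}\wedge\dots\wedge\delta_kq_0 .
\end{equation}
\end{lem}

\begin{prop}\label{fac}
Set $\Xi:=D\alpha^{m-1}\wedge\dots\wedge D\alpha\wedge D1$. Then
$\hbar^m\,\Theta=\Xi\wedge w$.
\end{prop}

\begin{rem}
For $N=2$ and $m=1$ we have $w=g_2v_{01}+g_1v_{10}$, $\Xi=\hbar(g_1+g_2)$ and
$\Theta=(g_1\wedge g_2)(v_{01}-v_{10})$.
\end{rem}

\begin{proof}
The function $\Xi$ is symmetric in $\beta_1,\dots,\beta_n$, so both sides
satisfy \eqref{ex} by Lemma \ref{exch}. By Lemma \ref{one} we may compare only
the components at $\min$. From \eqref{Gmin},
\[
\Theta_{\min}=\Omega_0\wedge\Omega_1\wedge\dots\wedge\Omega_{N-1},\qquad
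w_{\min}=\Omega_1\wedge\dots\wedge\Omega_{N-1},
\]
where
$\Omega_c:=\Skew\bigl(g_{cm+1}(\alpha_1)\cdots g_{cm+m}(\alpha_m)
\Delta(\alpha_1,\dots,\alpha_m)\bigr)$.
Take the factor $u_{cm}$ out of each $g_{cm+a}$, and apply Lemma \ref{det} to
the parameters $\beta_{cm+1},\dots,\beta_{cm+m}$ and the polynomials
$q_d=(\alpha+(c+1)\hbar)^d$. We obtain
$\hbar^m\Omega_c=\xi_{c,m-1}\wedge\dots\wedge\xi_{c,0}$ with
\[
\xi_{c,d}(\alpha):=u_{cm}(\alpha)\,(\alpha+c\hbar)^d
-u_{(c+1)m}(\alpha)\,(\alpha+(c+1)\hbar)^d .
\]
The sum over $c$ telescopes, and the level zero condition $p=N\hbar$ gives
\[
\xi_{0,d}+\xi_{1,d}+\dots+\xi_{N-1,d}
=\alpha^d-u_n(\alpha)(\alpha+N\hbar)^d=D\alpha^d .
\]
Therefore, in the exterior product of all the $\xi_{c,d}$, each $\xi_{0,d}$ may
be replaced by $D\alpha^d$. This says that
$\hbar^m\Theta_{\min}=\Xi\wedge w_{\min}$.
\end{proof}

\section{Integral formula at level zero}

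Set
\[
\phi(\alpha):=\prod_{j=1}^n
\frac{\Gamma\bigl((\alpha-\beta_j-\hbar)/p\bigr)}
     {\Gamma\bigl((\alpha-\beta_j)/p\bigr)},\qquad
W_k(\alpha):=\frac{e^{2\pi ik\alpha/p}}
{\prod_{j=1}^n\bigl(1-e^{2\pi i(\alpha-\beta_j)/p}\bigr)}
\]
for $0\le k\le n$. A \emph{deformed cycle} is a linear combination $W$ of the
products $W_{k_1}(\alpha_1)\cdots W_{k_\ell}(\alpha_\ell)$ whose coefficients
are entire functions of $\beta_1,\dots,\beta_n$, $p$-periodic in each variable.

Let $C$ be a simple curve which coincides with the real axis outside a compact
set, and which has the points $\beta_j+\hbar-p\Z_{\ge0}$ above it and the
points $\beta_j+p\Z_{\ge0}$ below it, for all $j$. We assume that
$\beta_j-\beta_{j'}\notin\hbar\Z$ for $j\ne j'$, so that $C$ exists. The
identities below extend by continuity to all other points where their terms are
defined. For $f\in\cF$ set
\[
I_k(f):=\int_C\phi(\alpha)f(\alpha)W_k(\alpha)\,d\alpha .
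\]

\begin{lem}\label{int}
The integral $I_k(f)$ converges absolutely and is independent of the choice of
$C$. If $q$ is a polynomial of degree less than $m$, then $I_k(Dq)=0$.
\end{lem}

\begin{proof}
Let $\alpha\to\infty$ in a horizontal strip. As $p$ is not real,
$e^{2\pi i\alpha/p}$ tends to $0$ or $\infty$, so $W_k$ stays bounded.
Stirling's formula gives $\phi=O(|\alpha|^{-n\hbar/p})=O(|\alpha|^{-m})$. Hence
$\phi fW_k=O(|\alpha|^{-2})$. The zeros of $\phi$ cancel the poles of $W_k$ at
$\beta_j-p\Z_{\ge0}$. Thus the poles of $\phi W_k$ lie in the sets
\begin{equation}\label{poles}
\beta_j+\hbar-p\Z_{\ge0},\qquad \beta_j+p\Z_{>0},
\end{equation}
and $f$ adds at most the points $\beta_j$. This proves the first claim.

Put $h:=\phi\,q\,W_k$. Since $\phi(\alpha+p)=u_n(\alpha)\phi(\alpha)$, the
integrand of $I_k(Dq)$ is $h(\alpha)-h(\alpha+p)$. The first set in
\eqref{poles} lies above both $C$ and $C+p$, and the second lies below both.
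Moreover $h=O(|\alpha|^{-1})$ in horizontal strips. Cauchy's theorem now gives
$I_k(Dq)=0$.
\end{proof}

\begin{thm}[Takeyama]\label{main}
For every deformed cycle $W$, the integral
\[
\psi_W(\beta_1,\dots,\beta_n):=\sum_{J\in\cZ_N}v_J
\int_{C^\ell}w_J\,W\,\prod_{a=1}^\ell\phi(\alpha_a)\,d\alpha_a
\]
converges, solves the qKZ equation \eqref{qKZ}, and satisfies the highest
weight condition $E_k\psi_W=0$ for $k=1,\dots,N-1$.
\end{thm}

\begin{proof}
All three assertions are preserved under linear combinations with $p$-periodic
coefficients. So we may take
$W=W_{k_1}(\alpha_1)\cdots W_{k_\ell}(\alpha_\ell)$. Then $\psi_W=\cI(w)$,
where $\cI$ is the linear form on $\bigwedge^\ell\cF$ given by
\[
\cI(f_1\wedge\dots\wedge f_\ell)=\det[I_{k_a}(f_b)]_{a,b=1}^\ell .
\]
In particular the integral converges, by Lemma \ref{int}.

First we prove the highest weight condition. By \eqref{ETheta} and Proposition
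\ref{fac}, we have $\Xi\wedge E_kw=0$. Complete $D1,\dots,D\alpha^{m-1}$ to a
basis of $\cF$, and expand a component of $E_kw$ in exterior monomials in this
basis. The equality $\Xi\wedge E_kw=0$ means that every monomial which occurs
contains some $D\alpha^d$, $d<m$. By Lemma \ref{int}, $\cI$ vanishes on such a
monomial. Hence $E_k\psi_W=0$, and $\psi_W$ is a singlet.

Next we verify the other hypotheses of Lemma \ref{red}. The functions $\phi$
and $W$, and the conditions on $C$, are symmetric in $\beta_1,\dots,\beta_n$.
So $\psi_W$ inherits \eqref{ex} from $w$. It remains to check \eqref{cyc} for
$c=0$. Write $\beta=(\beta_1,\dots,\beta_n)$ and
$\tilde\beta=(\beta_n+p,\beta_1,\dots,\beta_{n-1})$, and set
$\rho(\alpha):=(\alpha-\beta_n-p-\hbar)/(\alpha-\beta_n-p)$. Then
\[
\phi(\alpha|\tilde\beta)=\rho(\alpha)^{-1}\phi(\alpha|\beta),\qquad
g_{j+1}(\alpha|\tilde\beta)=\rho(\alpha)\,g_j(\alpha|\beta)\quad(j<n),
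\]
the first equality being $\Gamma(z+1)=z\Gamma(z)$. The words $(0,J')$ and
$(J',0)$ have the same $\bar J$, and $W$ is the same for $\tilde\beta$ as for
$\beta$. By \eqref{w}, the two sides of \eqref{cyc} therefore have identical
integrands. A contour for $\beta$ which also passes below $\beta_n+\hbar+p$ is
a contour for $\tilde\beta$ as well. Thus \eqref{cyc} holds for $c=0$, and
Lemma \ref{red} gives \eqref{qKZ}.
\end{proof}

\section{Proofs of the identities of rational functions}

\begin{proof}[Proof of Lemma \ref{exch}]
Let $t_j^\beta$ and $t_a^\alpha$ denote the operators of Section 2 acting on
the variables $\beta$ and $\alpha$ respectively. We have to show that
$t_j^\beta w_J=w_{s_jJ}$. The functions $g_k$ with $k\ne j,j+1$ are symmetric
in $\beta_j,\beta_{j+1}$. So is
$y(\alpha):=u_{j-1}(\alpha)/\bigl((\alpha-\beta_j)(\alpha-\beta_{j+1})\bigr)$,
and
\[
g_j=(\alpha-\beta_{j+1})\,y,\qquad g_{j+1}=(\alpha-\beta_j-\hbar)\,y .
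\]
Hence $t_j^\beta$ interchanges $g_j$ and $g_{j+1}$. This settles the cases
where $J_j$ or $J_{j+1}$ is zero, since then $\overline{s_jJ}=\bar J$.

Suppose that neither is zero, say $j_a=j$ and $j_{a+1}=j+1$. Then
$\overline{s_jJ}=s_a\bar J$. The product $g:=\prod_bg_{j_b}(\alpha_b)$ equals
\[
\kappa:=(\alpha_a-\beta_{j+1})(\alpha_{a+1}-\beta_j-\hbar)
\]
times a function symmetric in $\beta_j,\beta_{j+1}$ and in
$\alpha_a,\alpha_{a+1}$. By the definition of the operators,
\[
t_j^\beta\kappa
=(\alpha_a-\beta_j)(\alpha_{a+1}-\beta_{j+1})
-\hbar(\alpha_{a+1}-\beta_j)+\hbar^2
=t_a^\alpha\kappa ,
\]
so $t_j^\beta g=t_a^\alpha g$. Put $h:=H^{(N-1)}_{\bar J}$ and
$x:=\alpha_a-\alpha_{a+1}$. In
\[
\Delta\cdot\bigl((t_a^\alpha g)\,h-g\,(t_a^\alpha h)\bigr)
=\frac{(x+\hbar)\Delta}{x}\cdot\bigl((s_ag)\,h-g\,(s_ah)\bigr)
\]
both factors on the right are skew-symmetric in $\alpha_a,\alpha_{a+1}$. Their
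product is symmetric, and is killed by $\Skew$. As
$t_a^\alpha h=H^{(N-1)}_{s_a\bar J}$, we get
\[
t_j^\beta w_J=\Skew\bigl(\Delta\,(t_a^\alpha g)\,h\bigr)
=\Skew\bigl(\Delta\,g\,(t_a^\alpha h)\bigr)=w_{s_jJ}.
\]
The same computation with $g=g_1(\alpha_1)\cdots g_n(\alpha_n)$, $a=j$ and
$h=H^{(N)}_J$ gives $t_j^\beta\Theta_J=\Theta_{s_jJ}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{det}]
Call the two sides of \eqref{Kostov} $A_k$ and $B_k$. Column operations show
that $B_k$ does not depend on the choice of the $q_d$. We use induction on $k$;
the case $k=1$ is $\hbar g_1=1-u_1$.

As functions of $\beta_k$, both sides are rational with at most simple poles at
$\alpha_1,\dots,\alpha_k$. Both vanish as $\beta_k\to\infty$. This is clear for
$A_k$. For $B_k$, choose $q_{k-1}=\prod_{j<k}(\alpha-\beta_j)$ and note that
$\delta_kq_{k-1}\to\delta_{k-1}q_{k-1}=0$. By skew-symmetry, it now suffices to
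compare the coefficients of $1/(\alpha_k-\beta_k)$ in the partial fraction
expansions.

In $A_k$ only the permutations fixing $\alpha_k$ contribute, and the
coefficient is
\begin{equation}\label{res}
\hbar\,u_{k-1}(\alpha_k)\prod_{a<k}(\alpha_a-\alpha_k-\hbar)\cdot A_{k-1}.
\end{equation}
In $B_k$ choose $q_d=(\alpha-\beta_k)\alpha^{d-1}$ for $d\ge1$. Then
\[
\delta_kq_d=(\alpha-\beta_k-\hbar)\,\delta_{k-1}\alpha^{d-1}\quad(d\ge1),
\qquad \delta_kq_0=1-u_{k-1}+\hbar g_k .
\]
The only entry of the determinant with a pole at $\beta_k=\alpha_k$ is the last
diagonal one, $(\delta_kq_0)(\alpha_k)$. So the coefficient is \eqref{res} with
$B_{k-1}$ in place of $A_{k-1}$, and the induction hypothesis gives $A_k=B_k$.
\end{proof}

\end{document}
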